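\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\HA}{\mathcal{H}(A,\Co(A))}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The optimal diameter of approximately convex sets]{On the optimal
diameter of approximately convex sets in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-dimensional normed space contains an approximately
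convex set $A$ with $\HA\ge\log_2n-1$ and $\diam(A)\le K\sqrt{n\log_2 n}$,
and that this order is best possible. The previous bound, due to Dilworth,
Howard and Roberts, was $O(\sqrt n(\log n)^2)$. In Euclidean space we
determine the least diameter asymptotically; for $n=2^k$ it is
$(2/\sqrt3+o(1))\sqrt{n\log_2n}$. We also find its order in $\ell_p^n$ for
$1<p<\infty$. The distance $\log_2n$ itself can be reached in every space
with diameter $n^{1/2+o(1)}$, and with diameter $O(\sqrt{n\log n})$ when
$\log_2n$ stays away from the integers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $A$ be a nonempty subset of a real normed space $X$. We write $\Co(A)$
for its convex hull and $d(x,A)$ for its distance from a point $x$.

\begin{definition}
The set $A$ is \textit{approximately convex} if every segment with
endpoints in $A$ consists of points $x$ with $d(x,A)\le1$.
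\end{definition}

For such a set the Hausdorff distance
$$\HA=\sup\{d(x,A):x\in\Co(A)\}$$
can be large only if the dimension of $X$ and the diameter of $A$ are both
large. If $\dim X=n$, then $\HA\le\kappa(n)$, where $\kappa(n)$ is the best
constant in the Hyers-Ulam stability theorem (see \cite{CP} and
\cite[Thm.\ 3.1]{DHR1}). By \cite{DHR2},
\begin{equation}\label{eq: kappa}
\kappa(n-1)=k+2-\frac{2^{k+1}}{n}\qquad(2^k\le n\le2^{k+1}).
\end{equation}
It follows that, for $m\le n$,
\begin{equation}\label{eq: kappabounds}
0\le\kappa(n-1)-\log_2n\le0.087,\qquad
\kappa(n-1)-\kappa(m-1)\le2\ln\frac nm .
\end{equation}

This article concerns the diameter. Dilworth, Howard and Roberts
\cite{DHR1} call an approximately convex subset of an $n$-dimensional space
\textit{bad} if $\HA\ge\log_2n-1$. Their main theorem
\cite[Thm.\ 4.6]{DHR1} provides, in every space of sufficiently large
dimension $n$, an approximately convex set with
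\begin{equation}\label{eq: old}
\HA\ge\log_2n-\eps,\qquad \diam(A)\le K\eps^{-3}\sqrt n\,(\log_2n)^2.
\end{equation}
For the Euclidean space $\R^n$ they placed the least diameter of a bad set
between $0.76\sqrt n$ and $O(\sqrt{n\log n})$. We know of no later
improvement of these estimates. We shall show that the correct order is
$\sqrt{n\log n}$, both in \eqref{eq: old} and in $\R^n$.

As in \cite{DHR1}, our sets are graphs over a simplex. In place of the
entropy we use the extremal approximately convex function of \cite{DHR2},
which is estimated in Section~\ref{sec: functions}.

Section~\ref{sec: diameter} contains the main result,
Theorem~\ref{thm: main}. For $n\ge2$ and $0<\eps\le1$, every
$n$-dimensional normed space contains an approximately convex set with
\begin{equation}\label{eq: new}
\HA\ge\kappa(n-1)-\eps,\qquad \diam(A)\le K\eps^{-3/2}\sqrt{n\log_2n}.
\end{equation}
This Hausdorff distance is at least $\log_2n-\eps$, and it is within
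$\eps+2/n$ of the largest possible. The logarithmic factor is reduced by
raising the graph in a direction in which the unit ball touches a
circumscribed ellipsoid.

In Section~\ref{sec: endpoint} we show that no power of $\eps$ is needed at
the level $\log_2n-\eps$ of \eqref{eq: old}, and that $\eps=0$ is allowed.
Theorem~\ref{thm: endpoint} gives
$$\HA\ge\log_2n-\eps,\qquad
\diam(A)\le Ke^{K\sqrt{\ln(1/\delta)}}\sqrt{n\log_2n},$$
where $\delta$ is the largest of $\eps$, $1/n$, and the distance from
$\log_2n$ to the nearest integer. For $\eps=0$ the diameter is therefore
$n^{1/2+o(1)}$. The construction of \cite[Thm.\ 4.1]{DHR1}, by contrast, is
governed by the Banach-Mazur distance to $\ell_1^n$, which can be as large
as $n^{5/8-o(1)}$ \cite{Fr}.

The last two sections are devoted to lower bounds. With $d=\HA$, it is known
that $\diam(A)\ge c\,2^{d(p-1)/p}$ in spaces of type $p$ when $d\ge2$
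(\cite{CP}, \cite[Thm.\ 6.2]{DHR1}). In Section~\ref{sec: smooth} we prove
that
$$\diam(A)\ge c\,(d2^d)^{(p-1)/p}$$
in $p$-smooth spaces. Thus the dependence on $n$ in \eqref{eq: new} is
\textit{optimal}. We also obtain the exact order in $\ell_p^n$ for
$1<p<\infty$.

In Section~\ref{sec: euclid} we compute the least diameter of a bad set in
$\R^n$ up to a factor $1+o(1)$. The coefficient of $\sqrt{n\log_2n}$ is a
periodic function of $\log_2n$, with values between $1.13$ and $1.16$. We
also show that the exponent $3/2$ in \eqref{eq: new} cannot be lowered below
$1/2$.

Two questions about small $\eps$ are not settled here. We do not know the
best exponent of $\eps$ in \eqref{eq: new}, nor whether the factor
$e^{K\sqrt{\ln(1/\delta)}}$ can be removed when $n$ is close to a power
of $2$.

We use the following notation. The closed unit ball of $X$ is $B_X$. The
Euclidean norm is $|\cdot|$, and $\#S$ is the cardinality of $S$. The simplex
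of probability vectors in $\R^m$ is $\Delta_{m-1}$, and
$\bar t=(1/m,\dots,1/m)$ is its barycenter. We put
$\rho(m)=d(\log_2m,\mathbb Z)$. A quadratic form $q$ on $X$ is
\textit{dominated} if $0\le q(x)\le\|x\|^2$ for all $x$. Random vectors in
$X$ take finitely many values. The letters $C$ and $K$ denote absolute
constants which may change from line to line.

\section{The extremal approximately convex function}\label{sec: functions}

Let $t\in\Delta_{m-1}$. A family of integers $l_i\ge0$, indexed by the
support of $t$, is \textit{admissible} for $t$ if $\sum2^{-l_i}\le1$. Define
$$G(t)=\min\Big\{\sum t_il_i:\text{$(l_i)$ is admissible for $t$}\Big\}.$$
This is the extremal function of \cite{DHR2}; it is also the expected length
of an optimal binary prefix code for $t$. If $2^k\le m\le2^{k+1}$, we may
give length $k$ to the $2^{k+1}-m$ largest coordinates and length $k+1$ to
the others. So, with $t^*$ denoting the decreasing rearrangement of $t$,
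\begin{equation}\label{eq: Gupper}
G(t)\le\kappa(m-1)-\sum_{i\le2^{k+1}-m}\Big(t_i^*-\frac1m\Big)
\le\kappa(m-1).
\end{equation}

The first lemma is essentially contained in \cite{DHR2}. We include the
short argument.

\begin{lem}\label{lem: G}
\textup{(a)} $G$ is non-negative and vanishes at the vertices. For
$t,t'\in\Delta_{m-1}$ and $0<\lambda<1$,
$$0\le G(\lambda t+(1-\lambda)t')-\lambda G(t)-(1-\lambda)G(t')\le1.$$
\textup{(b)} If $A$ is approximately convex and $a_1,\dots,a_m\in A$, then
$d(\sum t_ia_i,A)\le G(t)$.
\end{lem}

\begin{proof}
A family admissible for $\lambda t+(1-\lambda)t'$ restricts to admissible
families for $t$ and $t'$. This gives the left inequality in (a). If $l$ and
$l'$ are optimal for $t$ and $t'$, and are extended by $+\infty$, then
$1+\min(l_i,l_i')$ is admissible for $\lambda t+(1-\lambda)t'$. This gives
the right inequality.

For (b), the triangle inequality shows that $f=d(\cdot,A)$ satisfies
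\begin{equation}\label{eq: f}
f(\lambda x+(1-\lambda)y)\le\lambda f(x)+(1-\lambda)f(y)+1.
\end{equation}
We use induction on the size of the support of $t$, the case of one point
being trivial. Otherwise let $l$ be optimal. The numbers $2^{-l_i}$ are
powers of $2$ not exceeding $1/2$, so the support splits into two nonempty
parts, on each of which $\sum2^{-l_i}\le1/2$. The family $(l_i-1)$ is
admissible on each part. Apply the inductive hypothesis to the two
normalized parts, and then apply \eqref{eq: f}.
\end{proof}

Suppose that $T:\R^m\to X$ is linear and that $\|e_0\|=1$. By (a), the graph
\begin{equation}\label{eq: graph}
A=\{T(t-\bar t\,)+G(t)e_0:t\in\Delta_{m-1}\}
\end{equation}
is approximately convex. Averaging over the vertices shows that
$0\in\Co(A)$, and so $\HA\ge d(0,A)$. To estimate $d(0,A)$ we need lower
bounds for $G$. Observe that in part (b) of the next lemma the coordinates
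close to $1/m$ cause \textit{no loss at all}. The entropy does not have this
property.

\begin{lem}\label{lem: Glower}
Let $t\in\Delta_{m-1}$ and put $s_i=mt_i-1$.

\textup{(a)} For $0<\eps\le1$,
$$G(t)\ge\kappa(m-1)-\frac\eps2-\frac{6m}{\eps}\,|t-\bar t\,|^2.$$

\textup{(b)} For $p>1$ there is a constant $C_p$, depending only on $p$, such
that
$$G(t)\ge\log_2m+\frac{\rho(m)}{20}-\frac{C_p}m\sum_{|s_i|>1/10}|s_i|^p.$$
\end{lem}

\begin{proof}
For $1\le\beta\le2$ and $u\ge0$, let
$$\psi_\beta(u)=\sup_{j\in\mathbb Z}\big(\beta(1-2^{-j})-ju\big).$$
This function is convex, and $\psi_\beta(0)=\beta$. It vanishes on
$[\beta/2,\beta]$, because $1-2^{-j}\le j/2$ and $2^j-1\ge j$ for integers
$j\ge0$. Since $ju-2^j\le u\log_2u$, we also have
\begin{equation}\label{eq: psi}
\psi_\beta(u)\le2+u\log_2\max(u,1).
\end{equation}
Let $l$ be optimal for $t$ and let $k$ be an integer. Add the non-positive
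quantity $(\beta2^k/m)(\sum2^{-l_i}-1)$ to $\sum t_il_i$, and use $j=l_i-k$
in the definition of $\psi_\beta$. The result is
\begin{equation}\label{eq: dual}
G(t)\ge k+\beta\Big(1-\frac{2^k}m\Big)-\frac1m\sum_{i=1}^m\psi_\beta(1+s_i).
\end{equation}

For (a), take $k=\lfloor\log_2m\rfloor$ and $\beta=2$. The first two terms
on the right of \eqref{eq: dual} then add up to $\kappa(m-1)$. Convexity
gives $\psi_2(1+s)\le2|s|$ for $|s|\le1$, and \eqref{eq: psi} gives
$\psi_2(1+s)\le4s^2$ for $s\ge1$. In both cases
$\psi_2(1+s)\le\eps/2+6s^2/\eps$, and (a) follows.

For (b), write $\log_2m=k+y$ with $|y|=\rho(m)\le1/2$. Take $\beta=1.8$ if
$y\ge0$ and $\beta=1.1$ if $y<0$. Comparing $1-2^{-y}$ with its chords, we
find
\begin{align*}
1.8\,(1-2^{-y})&\ge1.05\,y&&(0\le y\le1/2),\\
1.1\,(1-2^{-y})&\ge0.95\,y&&(-1/2\le y\le0).
\end{align*}
So the first two terms add up to at least $\log_2m+\rho(m)/20$. For either
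value of $\beta$, the function $\psi_\beta(1+s)$ vanishes when $|s|\le1/10$.
By \eqref{eq: psi} it is at most $C_p|s|^p$ for all other $s\ge-1$.
\end{proof}

\section{Diameter of nearly extremal sets}\label{sec: diameter}

We begin by choosing the direction $e_0$ in \eqref{eq: graph}. It is
essential that the coefficient of $h^2$ below is exactly $1$.

\begin{lem}\label{lem: contact}
Let $q$ be a dominated form on a finite-dimensional space $X$, and let $Y$ be
a proper subspace. There exist a unit vector $e_0$ and a linear map
$P:Y\to X$, with $\|P\|\le3/2$, such that
$$\|he_0+Py\|^2\ge h^2+\tfrac29\,q(y)\qquad(h\in\R,\ y\in Y).$$
\end{lem}

\begin{proof}
Choose $F\in X^*$ of norm one which vanishes on $Y$, and set $q'=q+2F^2$. The
maximum $\beta$ of $q'$ on $B_X$ lies in $[2,3]$, and is attained at a unit
vector $e_0$. We use the same letters for the associated bilinear forms. For
$y\in Y$ we have $q'(e_0,y)=q(e_0,y)$ and $q(e_0,y)^2\le q(y)\le\|y\|^2$.
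Hence
$$Py=y-\beta^{-1}q(e_0,y)e_0$$
defines a map of norm at most $3/2$ whose range is $q'$-orthogonal to $e_0$.
Therefore
\begin{align*}
\beta\|he_0+Py\|^2\ge q'(he_0+Py)&=\beta h^2+q(y)-\beta^{-1}q(e_0,y)^2\\
&\ge\beta h^2+(1-\beta^{-1})q(y).
\end{align*}
Finally, $(\beta-1)/\beta^2\ge2/9$ on $[2,3]$.
\end{proof}

\begin{prop}\label{prop: graph}
Let $q$ be a dominated form on an $n$-dimensional space $X$, and let
$x_1,\dots,x_m\in B_X$, where $m\le n$. Suppose that $d,\mu\ge0$ and that
\begin{equation}\label{eq: criterion}
G(t)\ge d-\mu\,q\Big(\sum_{i=1}^m\Big(t_i-\frac1m\Big)x_i\Big)
\qquad(t\in\Delta_{m-1}).
\end{equation}
Then $X$ contains an approximately convex set $A$ with
$$\HA\ge d\quad\text{and}\quad\diam(A)\le9\sqrt{d\mu}+\kappa(m-1).$$
\end{prop}

\begin{proof}
The vectors $y(t)=\sum(t_i-1/m)x_i$ span a subspace $Y$ of dimension less
than $n$. Take $e_0$ and $P$ from Lemma~\ref{lem: contact}, put
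$M=3\sqrt{d\mu}$, and let
$$A=\{MPy(t)+G(t)e_0:t\in\Delta_{m-1}\}.$$
This set has the form \eqref{eq: graph}. By \eqref{eq: criterion},
\begin{align*}
\|MPy(t)+G(t)e_0\|^2&\ge G(t)^2+2d\mu\,q(y(t))\\
&\ge G(t)^2+2d(d-G(t))\ge d^2.
\end{align*}
Thus $d(0,A)\ge d$. Since $\|y(t)-y(t')\|\le2$, the diameter of $A$ is at
most $3M+\kappa(m-1)$.
\end{proof}

The vectors $x_i$ are supplied by the proportional Dvoretzky-Rogers
factorization of Bourgain and Szarek \cite{BS}. We quote the version of
Youssef, where it is phrased as a factorization of the identity
$\ell_1^m\to\ell_2^m$ through $X$. The order of its dependence on $\theta$ is
due to Giannopoulos \cite{Gi}.

\begin{theoremA}\textup{\cite[Thm.\ 3.1]{Yo}}
Let $\dim X=n$ and $0<\theta<1$. There exist a dominated form $q$ on $X$ and
vectors $x_1,\dots,x_m\in B_X$, with $m\ge\lfloor(1-\theta)^2n\rfloor$, such
that
\begin{equation}\label{eq: DR}
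q\Big(\sum v_ix_i\Big)\ge\theta^2|v|^2\qquad(v\in\R^m).
\end{equation}
\end{theoremA}

We can now prove the main result.

\begin{thm}\label{thm: main}
Let $n\ge2$ and $0<\eps\le1$. Every $n$-dimensional normed space contains an
approximately convex set $A$ such that
$$\HA\ge\kappa(n-1)-\eps\ge\log_2n-\eps$$
and
$$\diam(A)\le K\eps^{-3/2}\sqrt{n\log_2n},$$
where $K$ is an absolute constant.
\end{thm}

\begin{proof}
Put $\theta=\eps/20$. We can arrange \eqref{eq: DR} with $m\ge(1-3\theta)n$.
If $n\ge1/\theta$, this follows from Theorem~A. If $n<1/\theta$, take an
Auerbach basis $(x_i)_{i=1}^n$, with coordinate functionals $x_i^*$, and let
$q=n^{-1}\sum(x_i^*)^2$. By \eqref{eq: kappabounds},
$$\kappa(n-1)-\kappa(m-1)\le\frac{6\theta}{1-3\theta}\le\frac\eps2.$$
Lemma~\ref{lem: Glower}(a) now shows that \eqref{eq: criterion} holds with
$d=\kappa(n-1)-\eps$ and $\mu=6n/(\eps\theta^2)$. Apply
Proposition~\ref{prop: graph}.
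\end{proof}

\begin{rem}\label{rem: alld}
Let $d\ge1$. By passing to a subspace, we see that every normed space of
dimension at least $2^{d+1}$ contains an approximately convex set with
$\HA\ge d$ and $\diam(A)\le K\sqrt{d2^d}$. Theorem~\ref{thm: smooth} shows
that in Hilbert space this is sharp for every $d\ge1$, up to the value
of $K$.
\end{rem}

\section{Sets with $\HA\ge\log_2n$}\label{sec: endpoint}

When $n$ is a power of $2$, a graph of $G$ can reach the distance $\log_2n$
only if the simplex has $n$ vertices. We then cannot discard any dimensions,
as we did in using Theorem~A. The following theorem covers this case.

\begin{thm}\label{thm: endpoint}
Let $n\ge2$ and $0\le\eps\le1$, and put $\delta=\max(\eps,1/n,\rho(n))$.
Every $n$-dimensional normed space contains an approximately convex set $A$
such that
$$\HA\ge\log_2n-\eps$$
and
$$\diam(A)\le Ke^{K\sqrt{\ln(1/\delta)}}\sqrt{n\log_2n},$$
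where $K$ is an absolute constant.
\end{thm}

The proof rests on two lemmas. The first replaces the Euclidean norm in
\eqref{eq: DR} by the maximum norm, and in return has only a logarithmic
loss. It is a truncated form of the comparison between the $\gamma_2$ norm
and the determinant bound due to Matou\v sek, Nikolov and Talwar \cite{MNT}.
The method of maximizing determinants goes back to Auerbach and John; a
regularized version of it is also used in \cite{FNY}.

\begin{lem}\label{lem: auerbach}
Let $\dim X=n$ and $0<\eta\le1/100$. There exist a dominated form $q$ on $X$
and vectors $u_1,\dots,u_m\in B_X$, with $m\ge(1-3\eta)n$, such that
$$\max_iv_i^2\le C\ln^2(1/\eta)\,q\Big(\sum v_iu_i\Big)\qquad(v\in\R^m).$$
\end{lem}

\begin{proof}
Choose $u_1,\dots,u_n\in B_X$ to maximize the absolute value of the
determinant, and use this basis to identify $X$ with $\R^n$. For a matrix
$R$, let $R_S$ be the principal submatrix indexed by $S$. Let $\mathcal Q$ be
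the compact convex set of matrices of dominated forms.

\smallskip
\textit{Step 1: a determinant estimate.} Let $w_i>0$ with $\sum w_i\le n$,
let $B=\operatorname{diag}(\sqrt{w_i})$, and let
$\mathcal S_B=\Co\{Bx\otimes Bx:x\in B_X\}$. We claim that
\begin{equation}\label{eq: det}
\det(I+r^2n\Sigma)\le e^{2rn}\qquad(\Sigma\in\mathcal S_B,\ r>0).
\end{equation}
Write $\Sigma=\E(B\xi\otimes B\xi)$ for a random vector $\xi\in B_X$. If
$\#S=j$ and $\xi_1,\dots,\xi_j$ are independent copies of $\xi$, the
Cauchy-Binet formula gives
$$\det\Sigma_S=\frac1{j!}\Big(\prod_{i\in S}w_i\Big)\,
\E\big[\det(\xi_k(i))_{k\le j,\,i\in S}\big]^2.$$
The last determinant has modulus at most $1$. Indeed, up to sign it is the
determinant obtained on replacing the $u_i$, $i\in S$, by
$\xi_1,\dots,\xi_j$. Hence $\sum_{\#S=j}\det\Sigma_S\le n^j/(j!)^2$, and
$$\det(I+r^2n\Sigma)\le\sum_{j\ge0}\Big(\frac{(rn)^j}{j!}\Big)^2\le e^{2rn}.$$

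Now let $\Sigma$ maximize the left side of \eqref{eq: det}, and put
$P_r=(I+r^2n\Sigma)^{-1}$. Since $1-1/x\le\ln x$, we have
$\tr(I-P_r)\le2rn$. In particular, $P_r$ has at most $4rn$ eigenvalues below
$1/2$. Differentiating along the segment from $\Sigma$ to $Bx\otimes Bx$, we
get
\begin{equation}\label{eq: Pr}
\langle P_rBx,Bx\rangle\le\tr(P_r\Sigma)=\frac{\tr(I-P_r)}{r^2n}\le\frac2r
\qquad(x\in B_X).
\end{equation}

\smallskip
\textit{Step 2: bounding the diagonal.} Put $J=\lceil3\log_2(1/\eta)\rceil$
and $\Gamma=32J^2$. We show that there exist $Q\in\mathcal Q$ and a set
$S_0$, with $\#S_0\ge(1-\eta)n$, such that
\begin{equation}\label{eq: diagonal}
\big((Q+\eta^2I)^{-1}\big)_{ii}\le\Gamma\qquad(i\in S_0).
\end{equation}
Let $W=\{w\in[0,1/\eta]^n:\sum w_i\le n\}$ and
$$\Phi(Q,w)=\sum_iw_i\big((Q+\eta^2I)^{-1}\big)_{ii}.$$
Given $w\in W$ with positive coordinates, use Step 1 to define
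$$T=\frac1{2J}\sum_{k=1}^J2^{-k}P_{2^{-k}}.$$
By \eqref{eq: Pr}, $BTB\in\mathcal Q$. For $1\le k\le J$, the matrix $T$ has
at most $4\cdot2^{-k}n$ eigenvalues below $2^{-k}/(4J)$. Grouping the
eigenvalues by these thresholds, and using $2^{-J}\le\eta^3$, we obtain
\begin{align*}
\Phi(BTB,w)&=\tr(T+\eta^2B^{-2})^{-1}\le\tr(T+\eta^3I)^{-1}\\
&\le8Jn+32J(J-1)n+4n\le\Gamma n.
\end{align*}
By continuity, $\min_{Q\in\mathcal Q}\Phi(Q,w)\le\Gamma n$ for every
$w\in W$. The function $\Phi$ is convex in $Q$ and linear in $w$. So the
minimax theorem gives one $Q$ with $\Phi(Q,w)\le\Gamma n$ for all $w\in W$.
If the inequality in \eqref{eq: diagonal} failed on a set $S$ with
$\#S>\eta n$, then $w=(n/\#S)\chi_S$ would contradict this.

\smallskip
\textit{Step 3: removing the term $\eta^2I$.} Let $\Sigma_0$ maximize the
determinant on $\mathcal S_I$. Differentiation, as in \eqref{eq: Pr}, shows
that $(n\Sigma_0)^{-1}\in\mathcal Q$. Put
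$$R=Q+(n\Sigma_0)^{-1},\qquad R'=R+\eta^2I,$$
so that $R/2\in\mathcal Q$. Recall that for a positive definite matrix $H$
and $i\in S$,
\begin{equation}\label{eq: schur}
\frac{\det H_{S\setminus\{i\}}}{\det H_S}=\big((H_S)^{-1}\big)_{ii},
\qquad (H_S)^{-1}\le(H^{-1})_S .
\end{equation}
Choose $S_1\subseteq S_0$ to maximize $(e\Gamma)^{\#S_1}\det R_{S_1}$. By
\eqref{eq: schur}, the diagonal entries of $(R_{S_1})^{-1}$ are at most
$e\Gamma$. The Cauchy-Schwarz inequality then gives
$$v_i^2\le e\Gamma\langle Rv,v\rangle$$
for all $v$ supported on $S_1$ and all $i$.

It remains to bound $k=\#(S_0\setminus S_1)$. By \eqref{eq: diagonal} and
\eqref{eq: schur}, deleting one index from a set $S\subseteq S_0$ multiplies
$\det R'_S$ by at most $\Gamma$. Hence
$$(e\Gamma)^k\det R_{S_0}\le\det R_{S_1}\le\det R'_{S_1}
\le\Gamma^k\det R'_{S_0}.$$
Using \eqref{eq: schur}, the inequality $R^{-1}\le n\Sigma_0$, and
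\eqref{eq: det}, we conclude that
$$e^k\le\det\big(I+\eta^2(R_{S_0})^{-1}\big)\le\det(I+\eta^2R^{-1})
\le e^{2\eta n}.$$
So $\#S_1\ge(1-3\eta)n$. The form $q(x)=\langle Rx,x\rangle/2$ and the
vectors $(u_i)_{i\in S_1}$ have the required properties.
\end{proof}

The second lemma exploits the constraint $s_i=mt_i-1\ge-1$. We shall divide
the vectors $u_i$ by independent symmetric random numbers with polynomial
tails. A fixed vector is then very unlikely to have many coordinates larger
than $1/10$ in modulus without having one smaller than $-1$. The argument is
modelled on the $\eps$-net theorem of Haussler and Welzl \cite{HW}. The
approximating sets come from the perceptron iteration, as in Zhang's covering
estimates \cite{Zh}.

\begin{lem}\label{lem: scaling}
Let $0<\eta\le1/100$, and let $a_1,\dots,a_m$ lie in the unit ball of a
Euclidean space. There exist $S\subseteq\{1,\dots,m\}$, with
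$\#S\ge(1-2\eta)m$, and real numbers $\zeta_i$ $(i\in S)$, with
$|\zeta_i|\ge1$, having the following property. If
\begin{equation}\label{eq: feasible}
\langle a_i,z\rangle=0\quad(i\notin S),\qquad
s_i:=\zeta_i\langle a_i,z\rangle\ge-1\quad(i\in S),
\end{equation}
then
$$\sum_{|s_i|>1/10}|s_i|^{3/2}\le e^{C\sqrt{\ln(1/\eta)}}\,|z|^2+\eta m.$$
\end{lem}

\begin{proof}
Put
$$\alpha=\sqrt{\ln(1/\eta)},\qquad\gamma=e^{-\alpha}/20,\qquad
L=2\cdot40^\alpha.$$
Let $\zeta_1,\dots,\zeta_m$ be independent and symmetric, with
$P(|\zeta_i|>x)=x^{-\alpha}$ for $x\ge1$. Let $S=\{i:|\zeta_i|\le e^\alpha\}$.
Then $P(i\notin S)=\eta$, so $\#S\ge(1-2\eta)m$ with probability at least
$1/2$.

Fix a vector $y$ and write $v_i=\langle a_i,y\rangle$. Among the indices with
$|v_i|>\gamma$, call $i$ \textit{large} for $y$ if $|\zeta_iv_i|>1/20$, and
\textit{forbidden} for $y$ if $\zeta_iv_i<-2$. For each such index,
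\begin{align*}
P(\text{$i$ is large})&=\min(1,(20|v_i|)^\alpha)\\
&\le40^\alpha\min(1,(|v_i|/2)^\alpha)=L\,P(\text{$i$ is forbidden}).
\end{align*}
Let $V_i$ equal $0$ if $i$ is forbidden, $1+1/L$ if $i$ is large but not
forbidden, and $1$ otherwise. These variables are independent and
$\E V_i\le1$. Markov's inequality for their product gives
\begin{equation}\label{eq: markov}
P(\text{$y$ has no forbidden index and at least $r$ large ones})
\le e^{-r/(2L)}.
\end{equation}

Let $\mathcal N_k$ be the set of sums of at most $k$ of the vectors
$\pm\gamma a_i$, with repetitions allowed. For $k\ge1$,
$$\#\mathcal N_k\le\binom{2m+k}{k}\le\big(e(1+2m/k)\big)^k.$$
Define the increasing function
$$r(x)=2Lx\big(3+\ln(1+2m/x)\big)\qquad(x>0).$$
Apply \eqref{eq: markov}, with $r=r(k)$, to every $y\in\mathcal N_k$ and
every $k\ge1$. The probabilities add up to at most
$\sum_{k\ge1}e^{-2k}<1/2$. We may therefore fix $(\zeta_i)$ so that
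$\#S\ge(1-2\eta)m$, and so that every $y\in\mathcal N_k$ without forbidden
indices has at most $r(k)$ large ones.

Let $z\ne0$ satisfy \eqref{eq: feasible}, and put $x=|z|^2/\gamma^2$. Start
from $y=0$. As long as $|\langle a_i,z-y\rangle|>\gamma$ for some $i$, add
$\pm\gamma a_i$ to $y$, using the sign of this inner product. Each step
decreases $|z-y|^2$ by more than $\gamma^2$. So the process stops at some
$y\in\mathcal N_{\lfloor x\rfloor}$ with
$$|\langle a_i,z-y\rangle|\le\gamma\qquad(1\le i\le m).$$
For this $y$ we have $|v_i|\le\gamma$ when $i\notin S$, and
$|\zeta_iv_i-s_i|\le1/20$ when $i\in S$. Hence no index is forbidden. If
$i\in S$ and $|s_i|>1/10$, then $|\zeta_iv_i|>1/20$. This forces
$|v_i|>\gamma$, and so $i$ is large. It follows that
$$\#\{i:|s_i|>1/10\}\le r(x).$$
(If $x<1$, then $y=0$ and the set is empty.)

The vector $2^{-j}z$ also satisfies \eqref{eq: feasible} for $j\ge0$. Thus
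$$\#\{i:|s_i|>2^j/10\}\le r(4^{-j}x)\le(j+1)4^{-j}r(x),$$
and consequently
$$\sum_{|s_i|>1/10}|s_i|^{3/2}
\le\sum_{j\ge0}\Big(\frac{2^j}5\Big)^{3/2}(j+1)4^{-j}r(x)\le2r(x).$$
Finally, $\ln(1+u)\le\ln(1/\theta)+\theta u$ for $0<\theta\le1$. The choice
$\theta=\eta/(8L)$ gives
$$2r(x)\le\frac{4L}{\gamma^2}\Big(3+\ln\frac{8L}\eta\Big)|z|^2+\eta m,$$
and the coefficient of $|z|^2$ is at most $e^{C\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: endpoint}]
Let $C'=C_{3/2}$ be the constant of Lemma~\ref{lem: Glower}(b), and put
$$\eta=\frac{\delta}{20(10+2C')}.$$
Take $q$ and $(u_i)$ from Lemma~\ref{lem: auerbach}. Give the span of the
$u_i$ the Euclidean norm $|z|^2=C\ln^2(1/\eta)q(z)$. Its coordinate
functionals are represented by vectors $a_i$ of length at most $1$. Apply
Lemma~\ref{lem: scaling} to these vectors, relabel so that
$S=\{1,\dots,m\}$, and set $x_i=u_i/\zeta_i$ for $i\in S$. Then $x_i\in B_X$
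and $(1-5\eta)n\le m\le n$.

Let $t\in\Delta_{m-1}$, $s_i=mt_i-1$, and $y(t)=\sum(t_i-1/m)x_i$. The vector
$z=my(t)$ satisfies \eqref{eq: feasible} with these $s_i$. Hence
\begin{equation}\label{eq: loss}
U(t):=\sum_{|s_i|>1/10}|s_i|^{3/2}\le\Lambda m^2q(y(t))+\eta n,
\qquad\Lambda=e^{C\sqrt{\ln(1/\eta)}}.
\end{equation}
We claim that \eqref{eq: criterion} holds with $d=\log_2n-\eps$ and
$\mu=2C'\Lambda n$.

Suppose first that $\delta=1/n$. Then $\eta n\le1/200$, so $m=n$. Moreover,
$U(t)$ is either zero or at least $10^{-3/2}\ge2\eta n$. So \eqref{eq: loss}
improves to $U(t)\le2\Lambda n^2q(y(t))$, and the claim follows from
Lemma~\ref{lem: Glower}(b).

Otherwise $\delta=\max(\eps,\rho(n))$. We have
$|\rho(m)-\rho(n)|\le\log_2(n/m)\le8\eta$ and $n\le2m$. So
Lemma~\ref{lem: Glower}(b) and \eqref{eq: loss} give
$$G(t)\ge\log_2n+\frac{\rho(n)}{20}-(10+2C')\eta-\mu\,q(y(t)).$$
The claim follows because $(10+2C')\eta=\delta/20\le\eps+\rho(n)/20$.

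Proposition~\ref{prop: graph} now completes the proof.
\end{proof}

\section{Lower bounds in $p$-smooth spaces}\label{sec: smooth}

We use uniform smoothness of power type in the following form.

\begin{definition}
Let $1<p\le2$. The space $X$ is \textit{$p$-smooth with constant $\tau$} if
$$\E\|x+V\|^p\le\|x\|^p+\tau^p\,\E\|V\|^p$$
for every $x\in X$ and every random vector $V$ with mean zero.
\end{definition}

Hilbert space is $2$-smooth with constant $1$. For $1<p\le2$, the space $L_p$
is $p$-smooth, by the scalar inequality
$$|a+b|^p\le|a|^p+p|a|^{p-1}\operatorname{sgn}(a)\,b+2|b|^p.$$
For $2\le p<\infty$, the space $L_p$ is $2$-smooth, since the second
derivative of $s\mapsto\|x+sy\|^2$ is at most $2(p-1)\|y\|^2$.

Write $p'=p/(p-1)$ and $\sigma(V)=(\E\|V-\E V\|^p)^{1/p}$. By induction,
independent random vectors in a $p$-smooth space satisfy
\begin{equation}\label{eq: average}
\sigma\Big(\frac1N\sum_{r=1}^NV_r\Big)\le\tau N^{-1/p'}\max_r\sigma(V_r).
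\end{equation}

The lower bound of \cite[Thm.\ 6.2]{DHR1} follows Bruck \cite{Br} in taking a
random average of points of $A$, and then uses the triangle inequality to
return to $A$. We return to $A$ in two stages. The displacement is then
almost deterministic, so smoothness can be used in place of the triangle
inequality.

\begin{lem}\label{lem: twostage}
Let $X$ be $p$-smooth with constant $\tau$, let $A\subseteq X$ be
approximately convex, and let $N=2^j$. Suppose that $Z_1,\dots,Z_N$ are
independent random vectors with
$$d(Z_r,A)\le b\quad(1\le r\le N),\qquad\frac1N\sum_r\E\,d(Z_r,A)\le h.$$
Put $\bar Z=N^{-1}\sum Z_r$ and $x_0=\E\bar Z$. Then
$$d(x_0,A)^p\le(h+j)^p+\tau^p\big(\sigma(\bar Z)+2\tau bN^{-1/p'}+2j\big)^p.$$
\end{lem}

\begin{proof}
We argue as if distances to $A$ were attained; in general, allow an
arbitrarily small error in each choice. Let $a_r$ be a point of $A$ nearest
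to $Z_r$, chosen as a function of $Z_r$, and let $\bar a=N^{-1}\sum a_r$. By
Lemma~\ref{lem: G}(b) there is a random point $a\in A$ with
$\|a-\bar a\|\le j$. Write
$$a=\bar Z+\frac1N\sum_r(a_r-Z_r)+(a-\bar a).$$
Taking expectations gives $\|\E a-x_0\|\le h+j$. The vectors $a_r-Z_r$ are
independent and bounded by $b$. So \eqref{eq: average} gives
$$\sigma(a)\le\sigma(\bar Z)+2\tau bN^{-1/p'}+2j.$$
Since $a$ takes its values in $A$,
\[
d(x_0,A)^p\le\E\|a-x_0\|^p\le\|\E a-x_0\|^p+\tau^p\sigma(a)^p.\qedhere
\]
\end{proof}

\begin{thm}\label{thm: smooth}
Let $X$ be $p$-smooth with constant $\tau$. If $A\subseteq X$ is
approximately convex and $d=\HA\ge1$, then
$$\diam(A)\ge c\,(d2^d)^{(p-1)/p},$$
where $c>0$ depends only on $p$ and $\tau$.
\end{thm}

\begin{proof}
We may assume that $D=\diam(A)$ is finite. Since $D\ge d$, we may also assume
that $d$ is large in terms of $p$ and $\tau$. Put $l=\lfloor d\rfloor-2$ and
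$j=\lceil p'\log_2d\rceil\le l$. Choose $x_0\in\Co(A)$ with
$d(x_0,A)\ge d-1$, and a random point $Y\in A$ with mean $x_0$. Let
$Z_1,\dots,Z_{2^j}$ be independent, each the average of $2^{l-j}$ independent
copies of $Y$.

By Lemma~\ref{lem: G}(b) we may take $b=h=l-j$ in Lemma~\ref{lem: twostage}.
By \eqref{eq: average}, $\sigma(\bar Z)\le\tau D2^{-l/p'}$. Therefore
$$(d-2)^{p-1}\le(d-1)^p-l^p\le\tau^p\big(\tau D2^{-l/p'}+2\tau+2j\big)^p.$$
As $j=O(\log d)$, it follows for large $d$ that
$D\ge(d2^l)^{1/p'}/(2\tau^2)$.
\end{proof}

The next result closes the logarithmic gap for $\ell_p^n$ left in
\cite{DHR1}.

\begin{cor}\label{cor: lp}
Let $1<p<\infty$ and $n\ge4$. Up to factors depending only on $p$, the
infimum of the diameters of the bad subsets of $\ell_p^n$ is
$$\begin{cases}(n\log n)^{(p-1)/p}&(1<p\le2),\\
(n\log n)^{1/2}&(2\le p<\infty).\end{cases}$$
\end{cor}

\begin{proof}
Theorem~\ref{thm: smooth} gives the lower bounds, and Theorem~\ref{thm: main}
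gives the upper bound for $p\ge2$. For $p<2$, put $m=n-1$, $d=\log_2m$, and
$M^p=pC_p(dm)^{p-1}$. Consider the graph
$$A=\{(M(t-\bar t\,),G(t)):t\in\Delta_{m-1}\}\subseteq\ell_p^n.$$
By Lemma~\ref{lem: Glower}(b) and the convexity of $x^p$,
$$M^p\|t-\bar t\,\|_p^p+G(t)^p\ge pd^{p-1}(d-G(t))+G(t)^p\ge d^p.$$
So $A$ is bad, and $\diam(A)\le2M+\kappa(m-1)$.
\end{proof}

\begin{rem}
Type $2$ is not enough for Theorem~\ref{thm: smooth}. Since $G$ dominates the
entropy, every $t\in\Delta_{n-1}$ satisfies
$$G(t)\ge-\log_2|t|^2=\log_2n-\log_2(1+n|t-\bar t\,|^2)
\ge\log_2n-2\sqrt n\,|t-\bar t\,|.$$
So the graph $\{(2\sqrt n(t-\bar t\,),G(t))\}$ is a bad set of diameter
$O(\sqrt n)$ in $\ell_2^{n-1}\oplus_1\R$. This space is $\sqrt2$-isomorphic
to $\R^n$.
\end{rem}

\section{Sharp asymptotics in Euclidean spaces}\label{sec: euclid}

Put $\omega=1+\sqrt2$, so that $\omega+1=\sqrt2\,\omega$. Define $g$ on
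$(0,\infty)$ by $g(2\mu)=g(\mu)+1$ and
$$g(y)=\begin{cases}y&(\omega/2\le y\le\omega/\sqrt2),\\
\omega+1-\omega^2/(2y)&(\omega/\sqrt2\le y\le\omega).\end{cases}$$
Elementary calculus shows that $g$ is continuously differentiable, with
\begin{equation}\label{eq: g}
\mu g'(\mu)\ge\omega/2,\qquad0.91\le g(\mu)-\log_2\mu\le0.96.
\end{equation}
Hence there is exactly one $\gamma_n\in(0,1/2)$ such that
$$g(\gamma_nn)-\gamma_n=\log_2n-1.$$

\begin{thm}\label{thm: euclid}
As $n\to\infty$, the infimum of the diameters of the bad subsets of the
Euclidean space $\R^n$ is
$$\big(2\sqrt{\gamma_n}+o(1)\big)\sqrt{n\log_2n}.$$
\end{thm}

\begin{rem}
The number $\gamma_n$ is a continuous, non-constant function of $\log_2n$ of
period $1$. From \eqref{eq: g} we get $1.13<2\sqrt{\gamma_n}<1.16$. For
$n=2^k$ we have $g(n/3)=k-2+4/3$, so $\gamma_n=1/3$ and the coefficient is
$2/\sqrt3$.
\end{rem}

Two lemmas are needed. The first explains the function $g$.

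\begin{lem}\label{lem: g}
For every probability vector $t$ and every $\mu>0$,
$$G(t)+\mu|t|^2\ge g(\mu).$$
If $\mu\ge2$, there exist $\mu'\in[\mu-1,\mu]$ and a probability vector $t$
such that
$$G(t)+\mu'|t|^2=g(\mu'),\qquad\min_it_i\ge\frac{\omega}{2\mu'},\qquad
\frac\omega2\le\mu'|t|^2\le\frac\omega{\sqrt2}.$$
\end{lem}

\begin{proof}
Write $\mu=2^ly$ with $l\in\mathbb Z$ and $\omega/2\le y<\omega$. Put
$\nu=l+\min(2y,\omega+1)$. Since $\omega\le\nu-l\le\omega+1$, the sequence
$2^k(\nu-k)_+^2$ attains its maximum at $k=l$. For $(l_i)$ admissible for $t$,
completing the square gives
$$l_it_i+\mu t_i^2\ge\nu t_i-\frac{(\nu-l_i)_+^2}{4\mu}
\ge\nu t_i-2^{-l_i}\frac{(\nu-l)^2}{4y}.$$
Summing, we get $G(t)+\mu|t|^2\ge\nu-(\nu-l)^2/(4y)=g(\mu)$.

Now let $\mu\ge2$, so that $l\ge0$. If $y\le\omega/\sqrt2$, take $\mu'=\mu$
and let $t$ be uniform on $2^l$ points. Otherwise choose an integer
$0\le k\le2^l$ for which $\mu'=(2^l\omega+k)/\sqrt2$ lies in $[\mu-1,\mu]$.
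Take $2^l-k$ lengths $l_i=l$ and $2k$ lengths $l_i=l+1$, and set
$t_i=(\nu-l_i)/(2\mu')$. Then $\sum t_i=\sum2^{-l_i}=1$, and all the
inequalities above become equalities for $\mu'$. Finally,
$\mu'|t|^2=2^l\omega^2/(2\mu')$ lies in the stated interval.
\end{proof}

The second lemma is a form of sampling without replacement. The random step
in its proof is the pivotal method of Deville and Till\'e \cite{DT}. We write
$\Var Z=\E|Z-\E Z|^2$.

\begin{lem}\label{lem: sampling}
Let $a_1,\dots,a_k\in\R^n$ have mutual distances at most $D$, and let $x$ lie
in their convex hull. Let $t$ be a probability vector with all
$t_j\ge2\beta>0$. There are random indices $i(j)$ such that
$Z=\sum_jt_ja_{i(j)}$ has mean $x$ and
$$\Var Z\le\frac{D^2}2\big(|t|^2-2\beta+\beta^2k\big).$$
\end{lem}

\begin{proof}
Write $x=\sum w_ia_i$ with $w\in\Delta_{k-1}$. As long as some remaining
$t_j$ is at most some $w_i$, set $i(j)=i$, subtract $t_j$ from $w_i$, and
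delete $t_j$. We are left with vectors $t'$ and $w'$ which have the same sum
$s$ and satisfy $w_i'\le t_j'$ for all $i,j$. Also
$$|t|^2-|t'|^2\ge2\beta(1-s),\qquad|w'|^2\ge2\beta s-\beta^2k.$$
It is therefore enough to choose the remaining indices so that
$\sum t'_ja_{i(j)}$ has mean $\sum w_i'a_i$ and variance at most
$(D^2/2)(|t'|^2-|w'|^2)$.

We do this by induction on the number of positive $w_i'$. If there are none,
then $t'$ is empty. Otherwise let $t_1'$ be the smallest entry of $t'$. If
some $w_i'$ equals $t_1'$, set $i(1)=i$ and delete both entries. If not, two
entries, say $w_1'$ and $w_2'$, lie in $(0,t_1')$. Replace them by
$w_1'+\xi$ and $w_2'-\xi$, where $\xi$ has mean zero and takes the two extreme
values for which both entries stay in $[0,t_1']$. This step preserves the
mean of $\sum w_i'a_i$, contributes at most $D^2\E\xi^2$ to the variance, and
increases the expectation of $|w'|^2$ by $2\E\xi^2$. In either outcome one of
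the two entries equals $0$ or $t_1'$. It can then be deleted, and the
inductive hypothesis applies.
\end{proof}

Here is how Lemma~\ref{lem: twostage} will be applied. Let $A\subseteq\R^n$ be
approximately convex, with finite diameter $D$ and with
$\HA\ge d\ge\log_2n-1$. Put $j=\lceil2\log_2\log_2n\rceil$ and $N=2^j$.
Choose $x_0\in\Co(A)$ with $d(x_0,A)\ge d-1/n$. By Carath\'eodory's theorem,
$x_0$ is a convex combination of $n+1$ points of $A$. Lay the weights end to
end along $[0,1]$ and cut at the multiples of $1/N$. This gives
\begin{equation}\label{eq: groups}
x_0=\frac1N\sum_{r=1}^Nx_r,\qquad\sum_{r=1}^Nk_r\le n+N,
\end{equation}
where $x_r$ is a convex combination of $k_r$ points of $A$.

Suppose that $Z_r\in\Co(A)$ are independent random vectors with $\E Z_r=x_r$,
and that $N^{-1}\sum\E\,d(Z_r,A)\le h$. Lemma~\ref{lem: twostage}, with
$b=\kappa(n)$, gives
$$(d-1/n)^2\le(h+j)^2+\big((\Var\bar Z)^{1/2}+O(\log\log n)\big)^2.$$
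Thus, for $\vartheta$ lying between two positive constants,
\begin{equation}\label{eq: key}
h+j\le d-\vartheta+o(1)\quad\text{implies}\quad
\Var\bar Z\ge(2-o(1))\,\vartheta\log_2n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: euclid}]
Put $d=\log_2n-1$ and $\mu=\gamma_nn$. For the upper bound, let
$M^2=2d\mu$, $e_0=n^{-1/2}(1,\dots,1)$, and
$$A=\{M(t-\bar t\,)+G(t)e_0:t\in\Delta_{n-1}\}.$$
By Lemma~\ref{lem: g}, the squared norm of the point of $A$ over $t$ is
\begin{align*}
2d\mu\big(|t|^2-1/n\big)+G(t)^2
&\ge2d\big(\mu|t|^2-\gamma_n+G(t)\big)-d^2\\
&\ge2d(g(\mu)-\gamma_n)-d^2=d^2.
\end{align*}
So $A$ is bad, and $\diam(A)^2\le4d\mu+\kappa(n-1)^2$.

For the lower bound, let $A$ be any bad set of diameter $D<\infty$, and form
\eqref{eq: groups}. Apply the second part of Lemma~\ref{lem: g} to $\mu/N$,
obtaining $\mu'$ and $t$. With $\beta=N/(n+N)$ we have
$t_i\ge\omega N/n\ge2\beta$. So Lemma~\ref{lem: sampling} gives independent
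random vectors $Z_r$ with means $x_r$, and we may take $h=G(t)$ by
Lemma~\ref{lem: G}(b). Put $\vartheta=\mu'|t|^2-\gamma_n\in[0.7,1.8]$. Then
$$h+j=g(N\mu')-\mu'|t|^2\le g(\mu)-\mu'|t|^2=d-\vartheta.$$
On the other hand,
\begin{align*}
\Var\bar Z&\le\frac{D^2}{2N^2}\sum_{r=1}^N\big(|t|^2-2\beta+\beta^2k_r\big)\\
&\le\frac{D^2}2\Big(\frac{|t|^2}N-\frac1{n+N}\Big)
=\frac{D^2}{2\mu}\,(\vartheta+o(1)).
\end{align*}
Now \eqref{eq: key} gives $D^2\ge(4-o(1))\mu\log_2n$.
\end{proof}

Our last result shows that a power of $\eps$ is necessary in
Theorem~\ref{thm: main}. In particular, $\log_2n$ cannot be replaced by
$\kappa(n-1)$ in the lower bound for $\HA$ in Theorem~\ref{thm: endpoint}.

\begin{prop}\label{prop: eps}
Fix $0<\eps\le1/224$, and let $n$ be a sufficiently large number of the form
$3\cdot2^k$. Every approximately convex set $A\subseteq\R^n$ with
$\HA\ge\kappa(n-1)-\eps$ satisfies
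$$\diam(A)\ge\frac1{100}\,\eps^{-1/2}\sqrt{n\log_2n}.$$
\end{prop}

\begin{proof}
Form \eqref{eq: groups} with $d=\kappa(n-1)-\eps$. Put $\alpha=112\eps\le1/2$,
and write $n/N=\frac32\cdot2^l$. Let
$$T(m)=l+\frac23+\frac89\Big(\frac m{2^l}-\frac32\Big).$$
If $x=m/2^l\in[1,2]$, then $T(m)-\kappa(m-1)=8(x-3/2)^2/(9x)$ by
\eqref{eq: kappa}. For other $x$, the difference is at least $1/50$ by
\eqref{eq: kappabounds}. So it is always non-negative, and it is at least
$1/50$ unless $5/4\le x\le7/4$.

Fix $r$, put $m=k_r$, and write $x_r=\sum w_ia_i$ with $w\in\Delta_{m-1}$ and
$a_i\in A$. We shall find a random $t\in\Delta_{m-1}$, with mean $w$, such
that $Z_r=\sum t_ia_i$ satisfies
\begin{equation}\label{eq: perturb}
\E G(t)\le T(m)-\frac\alpha{56},\qquad\Var Z_r\le\frac{\alpha^2D^2N}n.
\end{equation}
If $x\notin[5/4,7/4]$, take $t=w$. Otherwise $m/7\le2^{l+1}-m\le3m/5$. The
partial sums of $t_i^*-1/m$ form a concave sequence which vanishes at $0$ and
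at $m$ and has maximum $\|t-\bar t\,\|_1/2$. Hence \eqref{eq: Gupper} gives
$$G(t)\le\kappa(m-1)-\tfrac1{14}\|t-\bar t\,\|_1\qquad(t\in\Delta_{m-1}).$$
If $\|w-\bar t\,\|_1\ge1/4$, we may again take $t=w$. If not, at least half of
the $w_i$ are at least $1/(2m)$. Form $\lfloor m/4\rfloor$ disjoint pairs of
these coordinates. In each pair, independently, move mass $\alpha/m$ from one
coordinate to the other, the two directions being equally likely. Then
$\E\|t-\bar t\,\|_1\ge\alpha/4$ and $\Var Z_r\le\alpha^2D^2/(4m)$. This proves
\eqref{eq: perturb}.

Make these choices independently for $1\le r\le N$. The function $T$ is
affine and increasing, and $T(n/N)+j=\kappa(n-1)$. So \eqref{eq: groups},
\eqref{eq: perturb} and Lemma~\ref{lem: G}(b) allow us to take
$$h+j=\kappa(n-1)-2\eps+o(1)=d-\eps+o(1).$$
By \eqref{eq: key},
$$\frac{(112\eps)^2D^2}n\ge\Var\bar Z\ge(2-o(1))\,\eps\log_2n,$$
and the result follows since $\sqrt2/112>1/100$.
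\end{proof}

\end{document}
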